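\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}

\title{On frames of semiample vector bundles and the characterization of parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esposito and Mistretta proved that a compact complex manifold of Kodaira dimension $0$ is parallelizable exactly when its cotangent bundle is strongly semiample, and is a finite \'etale quotient of a parallelizable manifold exactly when that bundle is weakly semiample. We give a short proof of both statements and of the underlying theorem on vector bundles. The covering is written down in one step, using the frames in which the given symmetric differentials have prescribed constant coefficients. A resultant on an auxiliary bundle shows that such frames exist at every point.
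\end{abstract}

\section{Introduction}

Mistretta and Urbinati \cite{MU} distinguished two notions of semiampleness for a vector bundle $E$. The weak one asks that some positive power of $\oo_{\PP(E)}(1)$ be globally generated, and the strong one asks the same of some symmetric power of $E$. Applied to cotangent bundles of projective manifolds of Kodaira dimension $0$, the strong notion singles out abelian varieties \cite{MU}, and the weak one their finite \'etale quotients, by a theorem of Fujiwara \cite{Fujiwara}. Mistretta \cite{Mistretta} extended the first result to K\"ahler manifolds.

Esposito and Mistretta \cite{EM} then treated all compact complex manifolds. Our purpose is to give a simpler proof of their three theorems below. The first one concerns vector bundles.

\begin{theorem}
\label{bundles}
Let $E$ be a weakly semiample vector bundle on a compact complex manifold $X$.
\begin{enumerate}
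\item The line bundle $\det E$ is semiample.
\item If $\det E$ has Iitaka dimension $0$, then $E$ becomes trivial on a finite Galois \'etale covering of $X$.
\end{enumerate}
\end{theorem}

The other two are characterizations. We write $k(X)$ for the Kodaira dimension.

\begin{theorem}
\label{strong}
For a compact complex manifold $X$, these conditions are equivalent:
\begin{enumerate}
\item $X$ is parallelizable;
\item $k(X)=0$ and $\Omega^1_X$ is strongly semiample;
\item $\Sym^m\Omega^1_X$ is trivial for some $m>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{weak}
For a compact complex manifold $X$, these conditions are equivalent:
\begin{enumerate}
\item $X$ is the quotient of a compact parallelizable manifold by a finite group acting freely;
\item $k(X)=0$ and $\Omega^1_X$ is weakly semiample.
\end{enumerate}
\end{theorem}

The difficulty lies in Theorem \ref{bundles}(2). The proof in \cite{EM} follows Fujiwara. One computes the dimension of the image of $\PP(E)$ under the linear system of $\oo_{\PP(E)}(m)$, and shows by adjunction that a general fibre is \'etale over $X$. On a further covering one splits a trivial summand off $E$, by induction on $m$. An induction on the rank and a Galois closure complete the argument. For projective $X$, Biswas and Nagaraj \cite{BN} have since given another proof. They obtain a flat connection on $E$ from theorems of Demailly--Peternell--Schneider and Simpson, and note that its monodromy is finite because it fixes a base point free system of forms.

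We use the same finite stabilizer, but we need no connection, and none of the steps of the first proof just listed. View the sections of $\Sym^mE$ as a family of polynomial maps $q_x\colon E_x^*\to\CC^N$, and let $p$ be one member of the family. The covering is a component of the set of pairs $(x,A)$, with $A$ linear, such that $q_x\circ A=p$. To solve this equation for every $x$ we make it homogeneous:
\[
q_x\circ A=t^m p .
\]
The unknown $(A,t)$ now lies in a vector bundle with torsion determinant. On such a bundle a resultant vanishes everywhere or nowhere, so the obvious solution over one point forces a solution over every point.

This use of the homogenized equation is our contribution. Regarding the resultant as a section of a power of the determinant, and deducing Theorem \ref{bundles}(1), is the idea of \cite{EM}; we reprove what we need. The broader principle of studying a tensor through its invariant polynomials goes back to Bogomolov \cite{Bogomolov}, see also \cite{RR}. For Theorem \ref{strong} we keep the bracket and fixed point computations of \cite[Section 4]{EM} (for the latter see also \cite{MU}). We carry them out with flows, so that no structure theory of parallelizable manifolds or of their automorphisms is required.

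Section \ref{notation} fixes the notation and states the two classical facts we use. Theorem \ref{bundles} is proved in Section \ref{sectionbundles}, and Theorems \ref{strong} and \ref{weak} in Section \ref{sectionparall}. Section \ref{final} bounds the degree of the covering and recalls the application to fundamental groups.

\section{Notation and classical results}
\label{notation}

\subsection{Notation for forms on a vector bundle}

Manifolds are connected and of positive dimension, and vector bundles are holomorphic. A manifold is \emph{parallelizable} if its holomorphic tangent bundle is trivial. A line bundle is \emph{torsion} if some positive power is trivial. It has Iitaka dimension $0$ if some positive power has a nonzero section and none has two independent sections.

\begin{definition}
Let $V$ be a vector bundle on $X$ and let $m>0$. A \emph{form of degree $m$} on $V$ is a global section of $\Sym^mV^*$, that is, a holomorphic function on the total space of $V$ which is a homogeneous polynomial of degree $m$ on each fibre. A \emph{system of degree $m$} is a map
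\[
q=(q_1,\dots,q_N)\colon V\to\CC^N
\]
whose components are such forms. We write $q_x$ for its restriction to the fibre $V_x$, and call $q$ \emph{base point free at $x$} if $q_x^{-1}(0)=\{0\}$.
\end{definition}

The bundle $\PP(E)$ of one-dimensional quotients of $E$ is the bundle of lines in $E^*$, and the sections of $\oo_{\PP(E)}(m)$ are the forms of degree $m$ on $E^*$. So, for $X$ compact, $E$ is weakly semiample if and only if $E^*$ carries a system which is base point free at every point. It is strongly semiample if and only if the system can be chosen so that, for each $x$, the components of $q_x$ span all the forms of degree $m$ on $E_x^*$.

\subsection{Classical results}
\label{classical}

\emph{The resultant} (cf.\ \cite{Jouanolou}, in particular 5.13). There is a polynomial $\Res$ in the coefficients of $r$ forms $f_1,\dots,f_r$ of degree $m$ on $\CC^r$ which vanishes exactly when they have a common zero other than the origin. For $A\in\GL_r(\CC)$,
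\begin{equation}
\label{covariance}
\Res(f_1\circ A,\dots,f_r\circ A)=(\det A)^{m^r}\,\Res(f_1,\dots,f_r).
\end{equation}

\emph{Orbits} (cf.\ \cite[1.8 and 6.7]{Borel}). In an algebraic representation of $\GL_r(\CC)$, the orbit of a vector with stabilizer $G$ is a smooth locally closed subvariety, and the orbit map identifies it with $\GL_r(\CC)/G$.

\section{Semiample vector bundles and their frames}
\label{sectionbundles}

In this section $X$ is a compact complex manifold, $V$ is a vector bundle of rank $r$ on $X$, and $q\colon V\to\CC^N$ is a system of degree $m$.

\begin{lemma}
\label{resultant}
Suppose that $q$ is base point free at a point $x$. Then $(\det V^*)^{\otimes m^r}$ has a section which does not vanish at $x$. If moreover $\det V$ is torsion, then $q$ is base point free at every point.
\end{lemma}

\begin{proof}
Choose linear combinations $f_1,\dots,f_r$ of the $q_i$ with no common zero in $V_x\setminus\{0\}$. This is possible because $r$ general members of a base point free linear system on $\PP^{r-1}$ have empty intersection. Computed in a local frame of $V$, the resultant of $f_1,\dots,f_r$ is a holomorphic function on an open subset of $X$. By \eqref{covariance} these functions define a section $R$ of $(\det V^*)^{\otimes m^r}$, and $R(x)\neq0$.

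If $\det V$ is torsion, a power of $R$ is a holomorphic function on $X$, hence a nonzero constant. Then the $f_j$ have no common zero outside the zero section of $V$, and neither have the $q_i$.
\end{proof}

The covering comes from applying this lemma to a larger bundle. By a \emph{frame} of $V_x$ we mean an isomorphism $A\colon\CC^r\to V_x$.

\begin{proposition}
\label{frames}
Suppose that $\det V$ is torsion and that $q$ is base point free at every point. Fix $x_0\in X$, identify $V_{x_0}$ with $\CC^r$, and set $p=q_{x_0}$. Then the group
\[
G=\{g\in\GL_r(\CC)\mid p\circ g=p\}
\]
is finite, and the subset
\[
Z=\{(x,A)\mid q_x\circ A=p\}
\]
of the frame bundle of $V$ is an \'etale covering of $X$. The group $G$ acts simply transitively on each fibre of $Z$, by $(x,A)\mapsto(x,Ag)$.
\end{proposition}

\begin{proof}
We first show that $Z\to X$ is surjective. Let $W$ be the vector space of homogeneous polynomial maps $\CC^r\to\CC^N$ of degree $m$. The bundle
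\[
M=\Hom(\CC^r,V)\oplus\oo_X\cong V^{\oplus r}\oplus\oo_X
\]
has torsion determinant, and carries the system of degree $m$
\[
Q\colon M\to W,\qquad Q_x(A,t)=q_x\circ A-t^mp .
\]
Since $Q_{x_0}(\mathrm{id},1)=0$, Lemma \ref{resultant} shows that $Q$ is base point free at no point. So for every $x$ there is $(A,t)\neq(0,0)$ with $q_x\circ A=t^mp$. If $t$ were $0$, the image of $A$ would lie in $q_x^{-1}(0)=\{0\}$, and $A$ would be $0$ too. We may therefore rescale so that $t=1$. Then $\ker A\subseteq p^{-1}(0)=\{0\}$, so $A$ is a frame and $(x,A)\in Z$. By the definition of $G$, the points of $Z$ over $x$ are exactly the $(x,Ag)$ with $g\in G$.

Next, $p$ has no zero on the unit sphere, so $|p(v)|\geqslant c|v|^m$ for some $c>0$. The fibres of $p$ are thus bounded algebraic subsets of $\CC^r$, hence finite. An element of $G$ sends each basis vector $e_j$ into $p^{-1}(p(e_j))$, so $G$ is finite.

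Finally, trivialize $V$ over an open set $U$. Then $x\mapsto q_x$ is a holomorphic map $U\to W$. By the first paragraph its values lie in the orbit
\[
\{p\circ A^{-1}\mid A\in\GL_r(\CC)\}\cong\GL_r(\CC)/G,
\]
which is a locally closed submanifold of $W$. The part of $Z$ over $U$ is the pullback, under this map, of the \'etale covering $\GL_r(\CC)\to\GL_r(\CC)/G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Take $V=E^*$, with a system $q$ of degree $m$ which is base point free at every point. By Lemma \ref{resultant}, the line bundle $(\det E)^{\otimes m^r}$ is globally generated. This proves (1).

In case (2) this line bundle is generated by a single section, so it is trivial and Proposition \ref{frames} applies. Let $\tX$ be a connected component of $Z$. The projection $\rho\colon\tX\to X$ is a finite Galois \'etale covering, whose group is the stabilizer of $\tX$ in $G$. The map $((x,A),v)\mapsto Av$ is a holomorphic isomorphism $\tX\times\CC^r\to\rho^*V$. Hence $\rho^*V$ and its dual $\rho^*E$ are trivial.
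\end{proof}

\section{Parallelizable manifolds and their quotients}
\label{sectionparall}

We now take $E=\Omega^1_X$, so that $V=T_X$ and $r=n=\dim X$.

\begin{proof}[Proof of Theorem \ref{weak}]
Assume (2). Theorem \ref{bundles} gives a finite Galois \'etale covering $\rho\colon\tX\to X$ such that $\Omega^1_{\tX}=\rho^*\Omega^1_X$ is trivial. This is (1).

Conversely, let $X=\tX/\Gamma$ be as in (1), with $\Gamma$ of order $d$. If $\omega$ is a nowhere vanishing holomorphic $n$-form on $\tX$, then $\prod_{\gamma\in\Gamma}\gamma^*\omega$ descends to a trivialization of $\omega_X^{\otimes d}$, so $k(X)=0$. Let $v$ be a nonzero tangent vector to $\tX$. The conditions $\alpha(d\gamma(v))=0$, for $\gamma\in\Gamma$, define finitely many hyperplanes in $H^0(\tX,\Omega^1_{\tX})$. For $\alpha$ outside them, $\prod_{\gamma\in\Gamma}\gamma^*\alpha$ descends to a form of degree $d$ on $T_X$ which does not vanish at the image of $v$. So $\Omega^1_X$ is weakly semiample.
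\end{proof}

In the strongly semiample case we show that the same covering has degree one.

\begin{proof}[Proof of Theorem \ref{strong}]
Clearly (1) implies (3). Also (3) implies (2), because $\det\Sym^m\Omega^1_X$ is a positive power of $\omega_X$.

Assume (2). Construct $\rho\colon\tX\to X$ as in the proof of Theorem \ref{bundles}, from a system $q$ whose components generate $\Sym^m\Omega^1_X$. An element of $G$ then fixes $\ell^m$ for every linear form $\ell$ on $\CC^n$. It therefore preserves every hyperplane, and is a scalar. So any deck transformation of $\rho$ can be written $\gamma(x,A)=(x,\lambda^{-1}A)$ with $\lambda\in\CC^*$.

Since $\tX$ is compact, each $\xi$ in $\mathfrak h=H^0(\tX,T_{\tX})$ is constant in our trivialization of $T_{\tX}=\rho^*T_X$. That is, $\xi(x,A)=Av$ for a fixed $v\in\CC^n$. It follows that
\[
\gamma_*\xi=\lambda\xi\qquad\text{for all }\xi\in\mathfrak h .
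\]

Suppose that $\lambda\neq1$. From
\[
\lambda[\xi,\eta]=\gamma_*[\xi,\eta]=[\gamma_*\xi,\gamma_*\eta]=\lambda^2[\xi,\eta]
\]
we see that the fields in $\mathfrak h$ commute. Their flows at time $1$ thus define an action of the additive group $\mathfrak h$ on $\tX$, which we write $z\mapsto z+\xi$. It satisfies $\gamma(z+\xi)=\gamma(z)+\lambda\xi$. The orbits are open, because $\mathfrak h$ spans every tangent space, so the action is transitive. Pick $z\in\tX$ and write $\gamma(z)=z+(1-\lambda)\xi$ with $\xi\in\mathfrak h$. Then
\[
\gamma(z+\xi)=z+(1-\lambda)\xi+\lambda\xi=z+\xi ,
\]
whereas a nontrivial deck transformation has no fixed point.

Hence the Galois group of $\rho$ is trivial, and $X\cong\tX$ is parallelizable.
\end{proof}

\section{Final remarks}
\label{final}

\subsection{The degree of the covering}

The construction gives a bound which depends only on the rank and on the degree of the forms.

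\begin{corollary}
In Theorem \ref{bundles}(2), suppose that $E$ has rank $r$ and that $\oo_{\PP(E)}(m)$ is globally generated, with $m>0$. Then the covering can be chosen of degree dividing $m^r$.
\end{corollary}

\begin{proof}
Choose $r$ linear combinations of the components of $p$ which vanish together only at the origin. They define a $G$-invariant finite map $\CC^r\to\CC^r$, of degree $m^r$ by B\'ezout's theorem. A general fibre has $m^r$ points and misses the fixed subspaces of the nontrivial elements of $G$. So $G$ acts freely on it, and the order of every subgroup of $G$ divides $m^r$.
\end{proof}

\subsection{Fundamental groups}

For completeness we recall the application given in \cite{EM}. Here we have no simplification to offer, and the deduction rests on the same published results as in that paper.

\begin{corollary}
Let $X$ be a compact complex manifold with $\Omega^1_X$ weakly semiample. If $k(X)=0$, or if $X$ is projective and $k(X)<\dim X$, then $\pi_1(X)$ is infinite.
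\end{corollary}

\begin{proof}
Suppose that $k(X)=0$ and $\pi_1(X)$ is finite. By Theorem \ref{weak}, the universal covering of $X$ is compact and parallelizable. By Wang's theorem \cite{Wang}, it is the quotient of a connected complex Lie group by a discrete subgroup, which must be trivial by simple connectedness. But a compact connected complex Lie group is a torus, which is not simply connected.

In the second case $\Omega^1_X$ is nef, and $\omega_X$ is semiample by Theorem \ref{bundles}. H\"oring \cite{Horing} proved that such a projective manifold has a finite \'etale covering which is a smooth fibration in complex tori over a projective manifold of dimension $k(X)$. Claudon \cite{Claudon} proved that, for a smooth torus fibration between compact K\"ahler manifolds, the fundamental group of a fibre injects into that of the total space. The fibres here have positive dimension, so $\pi_1(X)$ is infinite.
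\end{proof}

\end{document}
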